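\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}\newcommand{\bU}{\mathbb U}\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}\newcommand{\bD}{\mathbb D}
\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}\newcommand{\fS}{\mathfrak S}
\newcommand{\e}{\mathbf e}\newcommand{\z}{\mathbf z}
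\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{The universal family of semistable neighborhoods over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hacking, Tevelev and Urz\'ua constructed a universal family for complex terminal extremal neighborhoods of types $k1A$ and $k2A$ whose nearby fiber has $b_2=1$. We construct universal families over $\Spec\Z$ for all $K$-negative birational contractions of semistable type. The base of the degeneration may be any complete discrete valuation ring. There is no condition on $b_2$, the special fiber may be non-normal, the singularities may be canonical, and divisors may be contracted to curves or to points. The parameter space is the quotient of an explicit toric scheme by a product of symmetric groups. As an application, every such contraction over $\Bbbk[[t]]$, with $\Bbbk$ perfect of positive characteristic, lifts to the Witt vectors together with its flip.
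\end{abstract}
\maketitle

\section{Introduction}

Semistable extremal neighborhoods are local models for the steps of the minimal model program of a degenerating family of surfaces. Over $\C$ they were studied by Koll\'ar, Mori and Prokhorov \cite{KM92,M02,MP}. Hacking, Tevelev and Urz\'ua \cite[Theorem~1.1]{HTU} proved that they are pulled back, together with their flips, from a universal family over a toric surface. That theorem has four hypotheses: the ground field is $\C$, the $3$-fold is terminal, the fiber of the contraction is an irreducible curve, and the nearby surface has $b_2=1$. In this paper we remove all four.

\begin{definition}\label{def}
Let $O$ be a complete discrete valuation ring with uniformizer $t$ and residue field $\Bbbk$. A \emph{semistable neighborhood over $O$} is a projective birational morphism $f\colon\X\to\Y$, with a divisor $D_\Y\subset\Y$, such that:
\begin{enumerate}
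\item $\Y$ is the spectrum of a complete Noetherian local $O$-algebra, $\Y$ and $D_\Y$ are flat over $O$, and $D_\Y$ is normal. The special fiber of $(\Y,D_\Y)$ is the completion of an affine toric surface over $\Bbbk$, with its boundary, at the torus fixed point $Q$.
\item $\X$ is normal, $-K_\X$ is $\Q$-Cartier and $f$-ample, and the strict transform $D$ of $D_\Y$ lies in $|-K_\X|$.
\end{enumerate}
\end{definition}

Here $D_\Y$ is a smoothing of a node, so it has a singularity of type $A$. Conversely, every $K$-negative birational contraction of a complex canonical $3$-fold with such an anticanonical divisor has this form (Proposition~\ref{complex}). In particular the definition includes all neighborhoods of types $k1A$ and $k2A$. Among them are those with non-normal hyperplane section classified in \cite{MP}, which have $b_2\ge4$ by the proof of \cite[Proposition~2.1]{HTU}.

Our families are indexed by the following data. A \emph{type} consists of an integer $\ell\ge0$ and primitive vectors $v_i=(m_i,a_i)\in\Z^2$, $1\le i\le N$, such that for some $0\le r<N$
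$$v_1=\dots=v_r=(0,1),\qquad m_i>0\ \text{ for } i>r,\qquad \frac{a_{r+1}}{m_{r+1}}\ge\dots\ge\frac{a_N}{m_N}.$$
The vectors with $i>r$ describe $\Y$. The first $r$ vectors account for the exceptional divisors that dominate $\Spec O$, and $\ell$ for the remaining ones. A \emph{block} is a maximal set of indices with equal vectors, and $\fS$ is the product of the symmetric groups of the blocks. It acts on $\A^N=\Spec\Z[u_1,\dots,u_N]$.

\begin{theorem}\label{main}
For each type there is a toric scheme $M$ over $\Z$, separated and locally of finite type, with torus $\bT$ of rank $N+2\ell$ and an $\fS$-equivariant toric morphism $M\to\A^N$. There are flat families of surfaces
$$\bU\to M/\fS,\qquad \bY\to\A^N/\fS,\qquad \bX^+\to\A^N/\fS,$$
a divisor $\bD\subset\bY$, and locally projective morphisms
$$\pi\colon\bU\to\bY\times_{\A^N/\fS}M/\fS,\qquad \pi^+\colon\bX^+\to\bY$$
with the following properties. Let $O$ be any complete discrete valuation ring. Call $g\colon\Spec O\to M/\fS$ an \emph{arc} if the generic point maps to $\bT/\fS$ and the closed point maps to a point over $u=0$.
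\begin{enumerate}
\item Every semistable neighborhood over $O$ is, for some type, the completion of the pullback of $(\pi,\bD)$ along an arc.
\item The pullback of $\bU$ along any arc has canonical singularities, and the completed pullback of $(\pi,\bD)$ is a semistable neighborhood.
\item If the neighborhood is a flipping contraction, then its flip exists and is the completed pullback of $\pi^+$.
\end{enumerate}
\end{theorem}

No extension of $O$ is needed in (1). The base $M/\fS$ is forced on us: it is the universal normal modification over which the anticanonical algebra commutes with restriction to discrete valuation rings (Proposition~\ref{criterion}).

\begin{corollary}\label{witt}
Let $\Bbbk$ be a perfect field of characteristic $p>0$. Every semistable neighborhood over $\Bbbk[[t]]$ lifts to a morphism of flat families over $W(\Bbbk)[[t]]$. In the flipping case the flip lifts with it.
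\end{corollary}

We describe $M$ when $\ell=0$. Consider the quiver with $a_im_k-a_km_i$ arrows from $i$ to $k$ for $i<k$, and give the $i$-th simple representation rank $m_i$ and degree $a_i$. The general representation of dimension $\alpha\in\Z^N_{\ge0}$ has a Harder--Narasimhan polygon. The fan of $M$ divides $\Q^N_{\ge0}$ into the cones on which this polygon varies linearly with $\alpha$.

\begin{example}
The families of \cite{HTU} correspond to $N=2$ and $\ell=0$. The quiver is the Kronecker quiver with $\delta$ arrows. If $\alpha_1^2-\delta\alpha_1\alpha_2+\alpha_2^2>0$, the general representation is a sum of copies of two consecutive preprojective or preinjective representations. This gives the cones of \cite{HTU}. Otherwise it is semistable, and each rational ray in this region is a further cone of our fan.
\end{example}

\begin{example}
Let $N=1$, $v_1=(1,0)$ and $\ell=1$. Then $\bY=(xx'=y+u)$ and $\bD=(y=0)$. Take $u=t^{a+b}$ with $a,b$ coprime and positive, and give the two remaining coordinates of $\bT$ the values $t^a$ and $t^{a+b}$. The result is the blowup of a smooth point with weights $(1,a,b)$ in the coordinates $(t,x,x')$.
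\end{example}

Several earlier works are close to this one. Brown and Reid \cite{BR} constructed key varieties for the graded rings of type $A$ flips. Stern \cite{Stern} computed the non-terminal antiflips over $\C$ for $N=2$ and $\alpha_1=\alpha_2$. Tevelev and Urz\'ua \cite{TU} attached an acyclic quiver to each smoothing component of a cyclic quotient singularity, and related antiflips to mutations of exceptional collections. Ducat \cite{Ducat} proposed studying type $A$ contractions through cluster varieties. The existence of semistable flips in positive and mixed characteristic is the subject of \cite{Ka,TY}.

The proof has two independent parts. In Sections~\ref{s2} and~\ref{s3} we replace Mori's division algorithm by a basis of the anticanonical algebra consisting of generic cluster characters. The property we need of this basis (Proposition~\ref{val}) is modeled on the valuative independence of theta functions of Cheung, Magee, Mandel and Muller \cite{CMMM}; see also \cite{BL}. We deduce it from theorems of Schofield and Fei. In Section~\ref{s4} we put any deformation of a toric surface pair in the normal form $z_{i-1}z_{i+1}=Z_i(z_i)$. Over $\C$, equations of this shape and their relation to continued fractions representing zero are due to Christophersen and Stevens \cite{Ch,St}. Our argument is direct and uses neither P-resolutions nor vanishing theorems, so it works over any $O$.

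We do not treat anticanonical divisors of types $D$ and $E$, or contractions of fiber type.

\section{Quivers and cluster variables}\label{s2}

\subsection{Quiver background}
Fix a type. Our quiver has vertices $1,\dots,N$ and $\delta_{ik}=a_im_k-a_km_i\ge0$ arrows from $i$ to $k$ for $i<k$. The vertices $1,\dots,r$ are sources. Representations are always complex; they serve only to define polynomials with integer coefficients. We identify a representation with its dimension vector inside linear forms, and put
$$\langle\alpha,\beta\rangle=\sum_i\alpha_i\beta_i-\sum_{i<k}\delta_{ik}\alpha_i\beta_k,\qquad \rk\alpha=\sum m_i\alpha_i,\qquad\deg\alpha=\sum a_i\alpha_i.$$
A nonzero representation has $(\rk,\deg)\ne(0,0)$. We write $\alpha\twoheadrightarrow\gamma$ if the general representation of dimension $\alpha$ has a quotient of dimension $\gamma$.

A \emph{weight} is a homomorphism $\Z^N\to\Z$. Let $\e_i$ and $\e_i^*$ be the standard dual bases. As $\langle\ ,\ \rangle$ is unitriangular, any weights $\theta,\eta$ can be written uniquely as
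$$\theta=\langle-,\beta\rangle-\sum\nu_i\e_i^*,\qquad \eta=\langle\alpha,-\rangle-\sum\nu'_i\e_i^*,$$
with nonnegative integers satisfying $\beta_i\nu_i=\alpha_i\nu_i'=0$. We write $\alpha=\alpha(\eta)$. We let $V_\theta$ be the general representation of dimension $\beta$, and set
$$F_\theta=\sum_\gamma\chi_{\rm top}(\Gr_\gamma V_\theta)\,\hat y^\gamma\in\Z[\hat y_1,\dots,\hat y_N],$$
where $\Gr_\gamma$ is the variety of subrepresentations of dimension $\gamma$.

A \emph{cluster} is a set $\Theta$ of $N$ weights of the following kind. It consists of the weights $\langle-,V\rangle$ of the indecomposable summands $V$ of a representation without self-extensions, and of weights $-\e_i^*$ with $i$ outside the support of that representation. We use three known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item \cite[Theorem~5.4]{Sch} For general representations $V,V'$ of dimensions $\alpha,\beta$,
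$$\dim\Hom(V,V')=\max_{E\subset V'}\langle\alpha,E\rangle=\max_{\alpha\twoheadrightarrow\gamma}\langle\gamma,\beta\rangle.$$
\item \cite{CK,DWZ,Pl} Consider the cluster algebra of the quiver, with initial variables $\xi_i$ and invertible principal coefficients $\kappa_i$. Put
$$\hat y_k=\kappa_k\prod_i\xi_i^{\langle\e_i,\e_k\rangle-\langle\e_k,\e_i\rangle},\qquad \xi_\theta=F_\theta(\hat y)\prod_i\xi_i^{-\theta(\e_i)}.$$
The sets $\{\xi_\theta\}_{\theta\in\Theta}$ are exactly the clusters of this algebra, and each $\Theta$ is a basis of the lattice of weights. For every weight $\theta$, the element $\xi_\theta$ is a Laurent polynomial over $\Z[\kappa^{\pm1}]$ in each cluster.
\item \cite{Fei} For every vertex $\gamma_0$ of $\conv\{\gamma\mid\alpha\twoheadrightarrow\gamma\}$ there is a cluster all of whose elements attain their maximum on this polytope at $\gamma_0$.
\end{enumerate}
\end{theorem}

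Part (3) is Fei's theorem that each normal cone of a generic Newton polytope contains a cluster, applied to the opposite quiver.

\begin{lemma}\label{recip}
For all weights $\eta$ and $\theta$ we have $\max_{E\subset V_\theta}\eta(E)=\max_{\alpha(\eta)\twoheadrightarrow\gamma}\theta(\gamma)$.
\end{lemma}
\begin{proof}
Let $V$ be general of dimension $\alpha=\alpha(\eta)$. Clearly $\eta(E)\le\langle\alpha,E\rangle$. Let $E'$ be the largest subrepresentation of $E$ supported on the support of $\alpha$. Then $\Hom(V,E/E')=0$, so $\langle\alpha,E/E'\rangle\le0$ and $\eta(E')=\langle\alpha,E'\rangle\ge\langle\alpha,E\rangle$. By Theorem~\ref{known}(1) the left side equals $\dim\Hom(V,V_\theta)$. The dual argument applies to the right side.
\end{proof}

\subsection{The charts}
Let $K$ be a field and $u_1,\dots,u_N\in K^\times$. Starting from $(x_0,y_0)=(x,y)$, define elements of $K(x,y)$ by
$$\zeta_i=x_{i-1}^{a_i}y_{i-1}^{m_i},\qquad x_i=x_{i-1}(\zeta_i+u_i)^{-m_i},\qquad y_i=y_{i-1}(\zeta_i+u_i)^{a_i}.$$
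These are cluster transformations of the plane, as in \cite{GHK}. We have $\zeta_i=x_i^{a_i}y_i^{m_i}$, and the form $\Omega=d\log x_i\wedge d\log y_i$ does not depend on $i$. Neither does the valuation given by the order of vanishing along $y_i=0$. Note that
$$x_r=x,\qquad y_r=P(x)\,y,\qquad\text{where } P(x)=\prod_{i\le r}(x+u_i).$$
The function $\zeta_i$ is constant on each block. So the coordinates at the end of a block depend only on the \emph{block polynomials} $\prod(z+u_i)$, one for each block. The coefficients of these polynomials are coordinates on $\A^N/\fS$.

For $j\in\Z$ and $k\ge0$, choose $i$ such that $ka_l-jm_l$ is nonnegative for $l\le i$ and nonpositive for $l>i$. Set $\chi_{j,k}=x_i^jy_i^k$. For any $h$ we have
\begin{equation}\label{chi}
\chi_{j,k}=x_h^jy_h^k\prod_l(\zeta_l+u_l)^{|ka_l-jm_l|},
\end{equation}
with the product over $h<l\le i$ or over $i<l\le h$. Hence $\chi_{j,k}$ is independent of the choice of $i$ and is $\fS$-invariant. Since $\zeta_l=\chi_{a_l,m_l}$, induction on $|i-h|$ gives
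$$\chi_{j,k}\in y_h^k\,\Z[u][x_h^{\pm1},y_h]\qquad\text{for all } h.$$
By Gordan's lemma, all the $\chi_{j,k}$ are products of finitely many of them.

\begin{lemma}\label{basis}
At $u=0$ the $\chi_{j,k}$ become the monomials of an affine toric surface, each occurring once. The interior monomials are those with $k>0$. The $\chi_{j,k}$ form a basis of $K[x^{\pm1},y]\cap K[x_N^{\pm1},y_N]$.

Let $\Lambda\subset K$ be a subring containing the coefficients of the block polynomials. A linear combination of the $\chi_{j,k}$ lies in $\Lambda[x^{\pm1},y]$ if and only if its coefficients lie in $\Lambda$.
\end{lemma}
\begin{proof}
A bar denotes the value at $u=0$. Each pair $(\bar x_h,\bar y_h)$ is a basis of the lattice of monomials, and these bases have the same orientation. Let $\rho_h$ be the linear form with $\rho_h(\bar x_h)=0$ and $\rho_h(\bar y_h)=1$. The $\bar\chi_{j,k}$ are the lattice points of the cones spanned by consecutive members of
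$$\bar x,\ \bar\zeta_{r+1},\ \dots,\ \bar\zeta_N,\ \bar x_N^{-1}.$$
This sequence turns in one direction. By \eqref{chi} it stays in $\{\rho_0\ge0,\ \rho_N\ge0\}$, and $\rho_0(\bar x_N^{-1})>0$. So these cones subdivide the strictly convex cone $\{\rho_0\ge0,\ \rho_N\ge0\}$. This proves the assertions about $u=0$.

Order the monomials by an irrational linear form that is positive on this cone. By induction on $h$, the highest terms of the rational functions $x_h,y_h$ are $\bar x_h,\bar y_h$. Thus the highest term of an element of the intersection satisfies $\rho_0\ge0$ and $\rho_N\ge0$. We cancel it by subtracting a multiple of some $\chi_{j,k}$. The process terminates, since only finitely many monomials of the cone lie below a given one. The highest terms of the $\chi_{j,k}$ are distinct and have coefficient $1$, which gives the remaining assertions.
\end{proof}

\subsection{Generic cluster characters}
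From now on we evaluate $F_\theta$ at
$$\hat y_k=c_kx^{a_k}y^{m_k},\qquad c_k=u_k^{-1}\prod_{i<k}u_i^{\delta_{ik}}.$$
It has constant term $1$. For $j,n\in\Z$ put
$$\theta_{j,n}=j\rk-n\deg,\qquad \vartheta_{j,n}=x^{-j}y^{-n}F_{\theta_{j,n}}.$$
The group $\fS$ acts by automorphisms of the quiver, permutes the $c_k$, and fixes $\theta_{j,n}$. So $\vartheta_{j,n}$ is $\fS$-invariant. For a cluster $\Theta=\{\theta_1,\dots,\theta_N\}$ define $x_\Theta,y_\Theta$ by
\begin{equation}\label{chart}
x_\Theta^{-j}y_\Theta^{-n}=x^{-j}y^{-n}\prod_kF_{\theta_k}^{n_k},\qquad\text{where }\theta_{j,n}=\sum_kn_k\theta_k.
\end{equation}
A valuation is \emph{monomial} in given variables if the value of every Laurent polynomial over $K$ in them is the least value of its terms.

\begin{lemma}\label{theta}
\begin{enumerate}
\item Each $\vartheta_{j,n}$ is a Laurent polynomial in $x_\Theta,y_\Theta$. A valuation that is monomial in $x,y$ is monomial in $x_\Theta,y_\Theta$.
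\item For $k\ge0$, the function $\chi_{j,k}$ is $\vartheta_{-j,-k}$ times a monomial in $u$.
\item For $n\ge1$ we have $\vartheta_{j,n}\equiv x^{-j}y^{-n}\bmod y^{1-n}$, and $\vartheta_{j,n}\in y_i^{-n}K[x_i^{\pm1},y_i]$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Work in $K(x,y)(\xi_1,\dots,\xi_N)$. Put $\tilde x=x\prod\xi_i^{-m_i}$, $\tilde y=y\prod\xi_i^{a_i}$ and $\kappa_k=c_k\tilde x^{a_k}\tilde y^{m_k}$. Then the two definitions of $\hat y_k$ agree, and $\vartheta_{j,n}=\tilde x^{-j}\tilde y^{-n}\xi_{\theta_{j,n}}$. By Theorem~\ref{known}(2) this is a Laurent polynomial in $\tilde x,\tilde y$ and the $\xi_{\theta_k}$. Equivalently, it is a Laurent polynomial in $x_\Theta,y_\Theta$ and the $\xi_{\theta_k}$. The $\xi_{\theta_k}$ are algebraically independent over $K(x,y)$, so they do not occur.

Extend the valuation monomially by giving each $\xi_i$ the value $0$. A mutation replaces one variable $\xi$ by $G/\xi$, where $G$ is a nonzero Laurent polynomial in the other variables. This preserves the property of being monomial. So the valuation is monomial in $\tilde x,\tilde y,\xi_{\theta_1},\dots,\xi_{\theta_N}$, and hence in $x_\Theta,y_\Theta$.

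(2) The representation $V_{\e_l^*}$ is the injective hull $I_l$ of the simple representation $S_l$, and $I_l/S_l=\bigoplus_{i<l}I_i^{\delta_{il}}$. Hence $F_{\e_l^*}=1+\hat y_l\prod_{i<l}F_{\e_i^*}^{\delta_{il}}$. By induction and \eqref{chi},
\begin{equation}\label{inj}
F_{\e_l^*}=1+\zeta_l/u_l.
\end{equation}
For $\theta=\theta_{-j,-k}$ and $i$ as in the definition of $\chi_{j,k}$, we have $V_\theta=\bigoplus_{l\le i}I_l^{ka_l-jm_l}$. The polynomial $F$ is multiplicative on direct sums, so the claim follows from \eqref{chi} with $h=0$.

(3) Let $\beta=\dim V_{\theta_{j,n}}$ and $i\le r$. If $\beta_i>0$, then $\beta_i-\sum_k\delta_{ik}\beta_k=\theta_{j,n}(\e_i)=-n<0$. So the arrows leaving $i$ have no common kernel in the general representation. Thus $V_{\theta_{j,n}}$ has no nonzero subrepresentation of rank $0$, which gives the congruence. By \eqref{inj}, the coordinates attached to the cluster $\{\e_1^*,\dots,\e_i^*,-\e_{i+1}^*,\dots,-\e_N^*\}$ are constant multiples of $x_i,y_i$. Now apply (1).
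\end{proof}

\begin{proposition}\label{val}
Let $w$ be a $\Z$-valued valuation of $K(x,y)$ that is monomial in $x,y$, with $w(x)=p$ and $w(y)=q$. Define the weight $\eta$ by $\eta(\e_i)=-w(\hat y_i)$.
\begin{enumerate}
\item For every weight $\theta$,
$$-w(F_\theta)=\max_{E\subset V_\theta}\eta(E)=\max_{\alpha(\eta)\twoheadrightarrow\gamma}\theta(\gamma).$$
\item Let $\varphi$ be a $K$-linear combination of the functions $\vartheta$. Suppose that $\varphi\equiv\sum_j\varphi_jx^{-j}y^{-n}\bmod y^{1-n}$, with $n\ge1$ and $\varphi_j\in K$. Then $w(\varphi_j\vartheta_{j,n})\ge w(\varphi)$ for every $j$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since $\eta(E\cap E')+\eta(E+E')=\eta(E)+\eta(E')$, there is a smallest subrepresentation $E_0$ on which $\eta$ is maximal. It is the only subrepresentation of its dimension, so its coefficient in $F_\theta$ is $1$. Any other maximizer $E$ contains $E_0$ and contributes a different monomial in $x,y$, because $(\rk,\deg)(E/E_0)\ne(0,0)$. So the term of $E_0$ cannot cancel, in any characteristic. This proves the first equality, and the second is Lemma~\ref{recip}.

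(2) Fix $j$. Choose a vertex $\gamma$ of the polytope of quotients of $\alpha(\eta)$ at which $\theta_{j,n}$ is maximal, and a cluster $\Theta$ as in Theorem~\ref{known}(3). By (1) we have $w(F_{\theta_k})=-\theta_k(\gamma)$ for all $k$. Therefore
\begin{equation}\label{same}
w(x_\Theta^{-j}y_\Theta^{-n})=-jp-nq-\theta_{j,n}(\gamma)=w(\vartheta_{j,n}).
\end{equation}

Next we restrict \eqref{chart} to $y=0$. We have $F_{\theta_k}\equiv1\bmod y$ unless $V_{\theta_k}$ contains $S_i$ for some $i\le r$. As $S_i$ is injective, in that case $V_{\theta_k}=S_i$, $\theta_k=\e_i^*$ and $F_{\theta_k}=1+c_ix$. Every other indecomposable $V$ of the cluster then has $\Hom(S_i,V)=\Ext^1(S_i,V)=0$. So the other weights of $\Theta$ vanish on $\e_i$, and the coefficient of $\theta_k$ in any weight $\theta$ is $\theta(\e_i)$. It follows that
$$x_\Theta\equiv x,\qquad y_\Theta/y\equiv G(x)\pmod y,$$
where $G$ is a product of some of the factors $1+c_ix$.

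Put $\Phi(x)=\sum_{j'}\varphi_{j'}x^{-j'}$. By Lemma~\ref{theta}(1), $\varphi$ is a Laurent polynomial in $x_\Theta,y_\Theta$, and $w$ is monomial in these variables. The coefficient of $y_\Theta^{-n}$ is $\Phi(x_\Theta)G(x_\Theta)^n$. Since $G(0)=1$ we have $w(G(x_\Theta))\le0$. Hence
$$w(\varphi)\le w\big(\Phi(x_\Theta)G(x_\Theta)^ny_\Theta^{-n}\big)\le w\big(\Phi(x_\Theta)y_\Theta^{-n}\big)\le w\big(\varphi_jx_\Theta^{-j}y_\Theta^{-n}\big),$$
and we conclude by \eqref{same}.
\end{proof}

\section{Construction of the universal family}\label{s3}

\subsection{The target and the flip}\label{target}
Let $\Lambda=\Z[u]^\fS$. By Lemma~\ref{basis}, $R_0=\bigoplus\Lambda\chi_{j,k}$ is a ring, and it is finitely generated over $\Lambda$. By \eqref{chi}, $\chi_{j,k}$ is congruent modulo $y_r^{k+1}$ to $x^jy_r^k$ times a monomial in $u$. So
$$\mathfrak a_n=\bigoplus_{j,\ k\ge n}\Lambda\chi_{j,k}$$
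is the ideal of functions vanishing to order at least $n$ along $y=0$. This remains true after base change to any domain in which $u_1\cdots u_N\ne0$. The algebra $\bigoplus\mathfrak a_n$ is finitely generated, again by Gordan's lemma. We define
$$\bY=\Spec R_0,\qquad\bD=\Spec R_0/\mathfrak a_1,\qquad\bX^+=\Proj\bigoplus_{n\ge0}\mathfrak a_n.$$
All three are flat over $\A^N/\fS$. Writing $x'=x_N^{-1}$, we have $\bD=(xx'=\prod u_i^{m_i})$.

For $j\gg0$ we have $\chi_{j,1}=x^jy_r$ and $\chi_{-j,1}=x_N^{-j}y_N$. Therefore
\begin{equation}\label{twocharts}
R_0[1/x]=\Lambda[x^{\pm1},y_r],\qquad R_0[1/x']=\Lambda[x_N^{\pm1},y_N].
\end{equation}
Comparing highest terms shows that $R_0/(x,x')$ is finite over $\Lambda$. So these two charts cover each fiber of $\bY$ outside a finite set.

\subsection{The toric base}
Let $\bT$ be the torus with coordinates $u_1,\dots,u_N$ and $\lambda_l,\mu_l$ for $1\le l\le\ell$. The group $\fS$ permutes the $u_i$. We write a vector of the real cocharacter space as $\omega=(\alpha;p_1,q_1,\dots,p_\ell,q_\ell)$, and we set $\lambda_0=\mu_0=1$, $p_0=q_0=0$.

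Let $\cC$ be the cone of all $\omega$ that are nonnegative on the $u_i$ and on all characters of $\bT$ occurring in the Laurent polynomials $\chi_{j,k}(\lambda_lx,\mu_ly)$. It is rational polyhedral, because finitely many $\chi_{j,k}$ suffice. It is strictly convex, because the $\bar\chi_{j,k}$ span the lattice of monomials. Let $B$ be its affine toric scheme over $\Z$. If $\ell=0$ then $B=\A^N$.

Put $\eta_l=\langle\alpha,-\rangle-p_l\deg-q_l\rk$. This is the weight $\eta$ of Proposition~\ref{val} when $u,x,y$ have values $\alpha,p_l,q_l$. Define
$$h_{j,n}(\omega)=\max_{0\le l\le\ell}\ \max_{E\subset V_{\theta_{j,n}}}\big(jp_l+nq_l+\eta_l(E)\big).$$
As a function of $\omega$, this is an $\fS$-invariant maximum of finitely many integral linear forms. For fixed integral $\omega$, Lemma~\ref{recip} shows that $(j,n)\mapsto h_{j,n}(\omega)$ is the support function of the polygon
\begin{equation}\label{polygon}
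\conv\{(p_l+\rk\gamma,\ q_l-\deg\gamma)\mid 0\le l\le\ell,\ \alpha(\eta_l)\twoheadrightarrow\gamma\}.
\end{equation}
For $\ell=0$ its upper boundary is traced out by the Harder--Narasimhan quotients of the general representation of dimension $\alpha$.

We have $\vartheta_{-1,0}=\chi_{1,0}$ and $\vartheta_{1,0}\prod u_i^{m_i}=\chi_{-1,0}$. So for $\omega\in\cC$ and $n=0$ the maximum is attained at $l=0$:
\begin{equation}\label{h0}
h_{j,0}(\omega)=\max(0,j\rk\alpha).
\end{equation}
For $s=j/n$ with $n\ge1$, put $H(\omega,s)=h_{j,n}(\omega)/n$. For a finite set $F\subset\Q$, let $\Sigma_F$ be the subdivision of $\cC$ into the domains of linearity of $\sum_{s\in F}H(-,s)$ and their faces.

\begin{lemma}\label{fan}
Every rational $\omega\in\cC$ lies in the relative interior of a cone $\sigma(\omega)$ that belongs to $\Sigma_F$ for all sufficiently large $F$. All $h_{j,n}$ with $n\ge0$ are linear on $\sigma(\omega)$. These cones form a fan $\Sigma$.
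\end{lemma}
\begin{proof}
The function $H(\omega,-)$ is convex and piecewise linear, with finitely many break points. By \eqref{h0} its extreme slopes are $0$ and $\rk\alpha$. Let $F$ be nonempty and contain the break points, and let $\sigma\in\Sigma_F$ contain $\omega$ in its relative interior. Write $\omega=\sum\omega_i$, with one nonzero rational vector $\omega_i$ on each ray of $\sigma$. The function
$$\sum_iH(\omega_i,-)-H(\omega,-)$$
is nonnegative and vanishes on $F$. It is convex on each interval of $\R\setminus F$, and it is bounded because the extreme slopes are linear in $\omega$. So it is zero. Hence for each $s$, a linear form in the maximum defining $H(-,s)$ that is maximal at $\omega$ is maximal at every $\omega_i$. Thus $H(-,s)$ is linear on $\sigma$, and enlarging $F$ does not subdivide $\sigma$.

Any two such cones belong to a common $\Sigma_F$, so they meet in a common face. A face of $\sigma(\omega)$ equals $\sigma(\omega')$ for any rational $\omega'$ in its relative interior.
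\end{proof}

Let $M\to B$ be the toric scheme of $\Sigma$. The toric scheme $M_F$ of $\Sigma_F$ is projective over $B$, and $M$ is an increasing union of $\fS$-invariant open subsets of the $M_F$. So every finite subset of $M$ lies in an invariant affine open set. In particular $M/\fS$ is a normal separated scheme, locally of finite type over $\Z$.

\subsection{The family of $K$-negative surfaces}
An \emph{admissible ring} is an excellent normal domain $\Lambda$ with a morphism $\Spec\Lambda\to B/\fS$ that sends the generic point to $\bT/\fS$. Let $K$ be its fraction field. The $u_i$ lie in a finite extension of $K$, while the $\fS$-invariant expressions of Section~\ref{s2} are defined over $K$. For $n\ge0$ let $R_n(\Lambda)$ consist of all $\varphi\in K(x,y)$ such that
\begin{enumerate}
\item[(a)] $\varphi\in y_i^{-n}K[x_i^{\pm1},y_i]$ for $i=0,r,N$;
\item[(b)] $\varphi(\lambda_lx,\mu_ly)\in\Lambda[x^{\pm1},y^{\pm1}]$ for $0\le l\le\ell$.
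\end{enumerate}
Put $R(\Lambda)=\bigoplus_{n\ge0}R_n(\Lambda)T^n$. By Lemma~\ref{basis} and the definition of $\cC$, we have $R_0(\Lambda)=\bigoplus\Lambda\chi_{j,k}$. This is the coordinate ring of the pullback of $\bY$.

For $n\ge1$, let $J_{j,n}\subset K$ be the fractional ideal generated by the coefficients of the $\vartheta_{j,n}(\lambda_lx,\mu_ly)$, $0\le l\le\ell$. Let $v$ be a discrete valuation of $K$ that is nonnegative on $\Lambda$, and extend it to $K(u)$. The values of the coordinates of $\bT$ form a rational vector $\omega(v)\in\cC$. Let $w_l$ be the monomial extension of $v$ with $w_l(x)=v(\lambda_l)$ and $w_l(y)=v(\mu_l)$. After rescaling $v$, Proposition~\ref{val} applies to each $w_l$, and its first part gives
\begin{equation}\label{vJ}
v(J_{j,n})=-h_{j,n}(\omega(v)).
\end{equation}

\begin{proposition}\label{decomp}
For $n\ge1$ we have $R_n(\Lambda)=R_{n-1}(\Lambda)\oplus\bigoplus_{j\in\Z}J_{j,n}^{-1}\vartheta_{j,n}$, where $J^{-1}=\{b\in K\mid bJ\subset\Lambda\}$.
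\end{proposition}
\begin{proof}
By Lemma~\ref{theta}(3) the sum is direct and is contained in $R_n(\Lambda)$. Let $\varphi\in R_n(\Lambda)$. Subtracting multiples of the $\vartheta$ to reduce the order of the pole, and then using Lemmas~\ref{basis} and~\ref{theta}(2), we see that $\varphi$ is a $K$-linear combination of the $\vartheta$. Let $\sum\varphi_jx^{-j}y^{-n}$ be its leading term. For the valuation $v$ of any height one prime of $\Lambda$, Proposition~\ref{val}(2) gives $w_l(\varphi_j\vartheta_{j,n})\ge w_l(\varphi)\ge0$ for all $l$. Since $\Lambda$ is normal, $\varphi_j\in J_{j,n}^{-1}$. Then $\varphi-\sum\varphi_j\vartheta_{j,n}\in R_{n-1}(\Lambda)$.
\end{proof}

\begin{proposition}\label{criterion}
For an admissible ring $\Lambda$ the following are equivalent.
\begin{enumerate}
\item The morphism $\Spec\Lambda\to B/\fS$ lifts to $M/\fS$.
\item All the $J_{j,n}$ are invertible.
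\item $R(\Lambda)\otimes_\Lambda\Lambda'=R(\Lambda')$ for every admissible $\Lambda$-algebra $\Lambda'$.
\item The same holds whenever $\Lambda'$ is a discrete valuation ring.
\end{enumerate}
\end{proposition}
\begin{proof}
We use repeatedly that every nonzero prime of $\Lambda$ is the center of a divisorial valuation.

$(1)\Rightarrow(2)$. On the chart of a cone $\sigma\in\Sigma$, the linear function $h_{j,n}|_\sigma$ is given by a character $b$. By \eqref{vJ}, $v(bJ_{j,n})=0$ for every $v$ centered on the chart, so $bJ_{j,n}$ is the unit ideal. Thus at each point of $M$ one of the given generators of $J_{j,n}$ divides the others. The ratios are $\fS$-invariant, so the same holds on $M/\fS$, and hence after pullback to $\Lambda$.

$(2)\Rightarrow(1)$. Let $\tilde\Lambda$ be the normalization of $\Lambda$ in $K(u)$. Consider the fractional ideal of $\tilde\Lambda$ generated by the inverses of the characters in the maximum defining $h_{j,n}$. It contains the invertible ideal $J_{j,n}\tilde\Lambda$ and has the same valuations by \eqref{vJ}, so the two are equal. Hence $\Spec\tilde\Lambda$ maps to every $M_F$, which is the normalized blowup of a product of such ideals. Given a point, choose $v$ centered there and $F$ with $\sigma(\omega(v))\in\Sigma_F$. A neighborhood of the point then maps to the chart of $\sigma(\omega(v))$. These maps glue to a morphism $\Spec\tilde\Lambda\to M$, since $M$ is separated. The points over a given prime $\mathfrak p$ of $\Lambda$ map into one invariant affine open set. Its invariant functions pull back to elements of $K$ that are integral over $\Lambda_{\mathfrak p}$, and so lie in $\Lambda_{\mathfrak p}$.

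$(2)\Rightarrow(3)$ follows from Proposition~\ref{decomp}, and $(3)\Rightarrow(4)$ is trivial. If (4) holds, Proposition~\ref{decomp} gives $v(J_{j,n}J_{j,n}^{-1})=0$ for all divisorial $v$ centered on $\Lambda$. This implies (2).
\end{proof}

So the $R(\Lambda)$ form a flat quasi-coherent graded algebra $\mathcal R$ on $M/\fS$.

\begin{lemma}
The algebra $\mathcal R$ is locally finitely generated.
\end{lemma}
\begin{proof}
Rings of invariants of finite groups are finitely generated, so it suffices to treat the coordinate ring $\Lambda$ of the chart of a cone $\sigma\in\Sigma$. Consider the ring
$$R_0(\Lambda)/\mathfrak a_1\ \oplus\ \bigoplus_{n\ge1}R_n(\Lambda)/R_{n-1}(\Lambda).$$
By Proposition~\ref{decomp} and \eqref{h0}, taking leading terms identifies it with the span of the monomials $b\,x^{-j}y^{-n}$, where $n\ge0$ and $b$ is a character with $b(\omega)\ge h_{j,n}(\omega)$ for the finitely many generators $\omega$ of $\sigma$. By \eqref{polygon} these conditions define a rational polyhedral cone. So this ring is finitely generated. Lifts of its generators, together with $T$, generate $R(\Lambda)$ over $R_0(\Lambda)$.
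\end{proof}

We define $\bU=\Proj\mathcal R$, and we let $\pi$ be the natural morphism to $\Spec\mathcal R_0$. By Proposition~\ref{criterion}, the pullback of $\bU$ along an arc is $\Proj R(O)$.

\section{Universality}\label{s4}

\subsection{Deformations of a toric pair}
Let $\Y=\Spec A$ and $D_\Y=\Spec A/I$ satisfy Definition~\ref{def}(1). Then $A_0=A/tA$ is the completed algebra of the lattice points of a plane cone. We write $\z^n$ for its monomials. Let $n_0,\dots,n_{e+1}$ be the minimal generators of the monoid, in order. If $A_0$ is regular, we insert the sum of the two generators between them, so that $e\ge1$ always. Consecutive vectors form a basis of the lattice, and
$$n_{i-1}+n_{i+1}=b_in_i\qquad(1\le i\le e).$$
Let $\rho$ and $\rho'$ be the primitive forms that are nonnegative on the cone and vanish on $n_0$ and $n_{e+1}$ respectively. Then $0=\rho(n_0)<1=\rho(n_1)\le\rho(n_2)\le\cdots$, and symmetrically for $\rho'$. The ideal $I_0=IA_0$ is generated by the monomials with $\rho\ge1$ and $\rho'\ge1$.

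\begin{proposition}\label{normalform}
There are lifts $z_i\in A$ of the $\z^{n_i}$, with $z_1,\dots,z_e\in I$, and monic polynomials $Z_i\in O[z]$ with $Z_i\equiv z^{b_i}\bmod t$, such that
$$z_{i-1}z_{i+1}=Z_i(z_i)\qquad(1\le i\le e).$$
\end{proposition}
\begin{proof}
Suppose that the equations hold modulo $\varepsilon=t^k$, where $k\ge1$. We correct the $z_i$ and $Z_i$ by multiples of $\varepsilon$ so that they hold modulo $t^{k+1}$. The proposition then follows by completeness. Work over $O'=O/t^{k+1}$ and write
$$z_{i-1}z_{i+1}=Z_i(z_i)+\varepsilon\sum_Rg_i(R)\,\z^{b_in_i-R},\qquad g_i(R)\in\Bbbk,$$
where $R$ runs over the lattice.

The $z_1$-adic completion of $(A/t^{k+1})[1/z_0]$ is $O'((z_0))[[z_1]]$, and $I$ generates the ideal $(z_1)$ in it. Indeed, both statements hold modulo $t$, and $A$ and $A/I$ are flat. We expand the $z_j$ in this ring, reading $\z^n$ as a monomial in $z_0,z_1$. In $O'((z_0))((z_1))$ define
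$$\tilde z_0=z_0,\qquad\tilde z_1=z_1,\qquad\tilde z_{i+1}=Z_i(\tilde z_i)/\tilde z_{i-1}.$$
The lower coefficients of $Z_i$ are nilpotent. So by induction $\tilde z_j$ is a unit, and is a finite combination of monomials $\z^{n_j-R}$ with $R$ in the monoid generated by $n_1,\dots,n_{j-1}$. We have
$$z_j=\tilde z_j+\varepsilon\sum_Rd_j(R)\,\z^{n_j-R},$$
where $d_0=d_1=0$ and
\begin{equation}\label{rec}
d_{i-1}(R)+d_{i+1}(R)-b_id_i(R)=g_i(R).
\end{equation}
Now $z_j$ has no pole along $z_1=0$, and it vanishes there if $1\le j\le e$. This gives the following property.
\begin{itemize}
\item[$(*)$] Suppose that $R$ is not in the monoid generated by $n_1,\dots,n_{j-1}$, and that $d_j(R)\ne0$. Then $\rho(n_j-R)\ge0$, with strict inequality if $j\le e$.
\end{itemize}
There is a symmetric statement for the expansion in $z_{e+1},z_e$. The corrections act linearly on the error terms, so we can treat each $R$ separately.

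\emph{Case 1: $R$ is not in the interior of the cone.} By symmetry assume $\rho'(R)\le0$. If $d_j(R)\ne0$, then $\z^{n_j-R}$ lies in $A_0$, and it lies in $I_0$ when $j\le e$. This is clear for $R=0$. Otherwise it follows from $(*)$ and $\rho'(n_j-R)\ge\rho'(n_j)$. Subtract $\varepsilon d_j(R)\z^{n_j-R}$ from each $z_j$. By \eqref{rec} this removes all the terms $g_i(R)$.

\emph{Case 2: $R=an_i+a'n_{i+1}$ with $a,a'\ge1$.} For $2\le j\le i+1$ we have $\rho(n_j-R)\le-\rho(n_i)<0$, so $d_j(R)=0$ by $(*)$. Hence $g_1(R)=\dots=g_i(R)=0$. By symmetry $g_{i+1}(R)=\dots=g_e(R)=0$.

\emph{Case 3: $R=an_i$ with $a\ge1$ and $1\le i\le e$.} For $2\le j\le i$ we have $\rho(n_j-R)\le0$, so $d_j(R)=0$ by $(*)$. Hence $g_j(R)=0$ for $j<i$, and by symmetry for $j>i$. The remaining term is $\varepsilon g_i(R)z_i^{b_i-a}$. It can be nonzero only if $a\le b_i$, and we absorb it into $Z_i$.

For each $j$, the corrections from different $R$ involve different monomials. So their sum converges in $A_0$.
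\end{proof}

\begin{proposition}\label{Yuniv}
The pair $(\Y,D_\Y)$ is the completed pullback of $(\bY,\bD)$, for some type with $r=0$. The $u_i$ are nonzero and have positive valuation.
\end{proposition}
\begin{proof}
The ring $A$ is a normal domain, since $A_0$ is one. Write $Z_i=z^{k_i}P_i(z)$ with $P_i(0)\ne0$, and let $m_i'$ be the order of $z_i$ along $D_\Y$. Then $m'_0=m'_{e+1}=0$, and $m_i'>0$ for $1\le i\le e$. Also $m_1'=1$, because $z_1$ generates $I$ at the generic point of one branch of the special fiber of $D_\Y$. The function $P_i(z_i)$ does not vanish on $D_\Y$, so $m'_{i-1}+m'_{i+1}=k_im'_i$. Some $P_i$ is nonconstant, since otherwise $m'_{e+1}=\rho(n_{e+1})>0$.

Define $v_i'=(m_i',a_i')$ by
$$v_0'=(0,1),\qquad v_1'=(1,0),\qquad v'_{i+1}=k_iv'_i-v'_{i-1}.$$
Then $a_i'm'_{i+1}-a'_{i+1}m_i'=1$ for all $i$. So the slopes decrease, $v'_{e+1}=(0,-1)$, and the $v_i'$ subdivide the half-plane $m\ge0$ into unimodular cones. Take the type in which $v_i'$ occurs $\deg P_i$ times, with block polynomials $P_i$. Put $x=z_0$ and $y=z_1$. These are algebraically independent over $O$, because their reductions are independent over $\Bbbk$.

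Let $(x_{(i)},y_{(i)})$ be the coordinates reached after the blocks of $v_1',\dots,v_i'$. We claim that
$$z_i=x_{(i)}^{a_i'}y_{(i)}^{m_i'},\qquad z_{i+1}=x_{(i)}^{a_{i+1}'}y_{(i)}^{m_{i+1}'}.$$
This is clear for $i=0$. Passing from $i-1$ to $i$ preserves the first monomial. It multiplies the second monomial, which was $z_i^{k_i}/z_{i-1}$, by $P_i(z_i)$. This proves the claim.

Thus the $\chi_{j,k}$ are exactly the products $z_i^az_{i+1}^{a'}$ with $a,a'\ge0$. We obtain a homomorphism $R_0(O)\to A$ of flat $O$-algebras. Modulo $t$ it is the inclusion of the toric ring in its completion $A_0$. So $A$ is the completion of $R_0(O)$. Finally $\mathfrak a_1A\subset I$, with equality modulo $t$. Hence $\mathfrak a_1A=I$, by flatness of $A/I$ and Nakayama's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $K$ be the fraction field of $O$, and put $\Y'=\Spec R_0(O)$. Let $D'$ be the pullback of $\bD$. By \eqref{twocharts} and Lemma~\ref{basis}, $\Y'$ is normal and the divisor of the relative form $\Omega$ is $-D'$. So the discrepancy of a divisor $E$ over $\Y'$ with respect to $(\Y',D')$ is $\ord_E\Omega$.

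We compare this with $\bP^1_O\times\bP^1_O$, with coordinates $x,y$. The polar divisor of $\Omega$ and the special fiber form a simple normal crossing divisor there. Such a pair is log canonical, and its divisors of discrepancy $-1$ are obtained by blowing up strata. Therefore
\begin{equation}\label{lc}
\ord_E\Omega\ge\ord_Et-1,\quad\text{with equality only if $\ord_E$ is monomial in $x,y$.}
\end{equation}
The same holds for the coordinates at the end of any block.

\smallskip
\emph{Proof of (1).} Let $f\colon\X\to\Y$ be a semistable neighborhood. By Proposition~\ref{Yuniv}, $\Y$ is the completion of some $\Y'$. We denote the coordinates $z_0,z_1$ by $x,y_r$; the number $r$ is chosen below. Since $K_\X+D\sim0$, every exceptional divisor $E$ has discrepancy $0$ with respect to $(\Y,D_\Y)$. Since $D$ is ample, $f(E)\subset D_\Y$, and $\X=\Proj\bigoplus f_*\cO_\X(nD)$. Here
\begin{equation}\label{push}
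f_*\cO_\X(nD)=\{\varphi\in\cO_\Y(nD_\Y)\mid\ord_E\varphi\ge0\text{ for all exceptional }E\}.
\end{equation}

Suppose that $f(E)$ is a curve $\Gamma$. By \eqref{twocharts}, $\Y$ and $D_\Y$ are regular at its generic point. A divisor of discrepancy $0$ over this point is obtained by blowing it up and then repeatedly blowing up the point above it on the strict transform of $D_\Y$. Let $k$ be the total number of blowups.

If $\Gamma$ dominates $\Spec O$, let $P_\Gamma\in O[x]$ be the minimal polynomial of $x|_\Gamma$. Its roots are nonzero and have positive valuation, and $P_\Gamma(x),y_r$ are regular parameters along $\Gamma$. The condition $\ord_E\varphi\ge0$ in \eqref{push} says that $y_r^n\varphi\in(y_r,P_\Gamma^k)^n$ there. Only the largest value $k_\Gamma$ of $k$ over $\Gamma$ matters. Put $P=\prod_\Gamma P_\Gamma^{k_\Gamma}$ and $r=\deg P$. Add $r$ vectors $(0,1)$ to the type, with block polynomial $P$, so that $y=y_r/P(x)$. This does not change $\Y'$. For a section $\varphi$ of $\cO_{\Y'}(nD')$, the conditions imposed by these divisors now say that $\varphi\in y^{-n}K[x^{\pm1},y]$.

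Let $E_1,\dots,E_\ell$ be the remaining exceptional divisors. Each has center $Q$, or arises from the blowups above along a branch of the toric boundary. In either case it comes from a divisor over $\Y'$. We have $\ord_{E_l}\Omega=0$ and $\ord_{E_l}t\ge1$. By \eqref{lc}, $\ord_{E_l}t=1$ and $\ord_{E_l}$ is monomial in $x,y$. Let $p_l,q_l$ be its values on $x,y$, and put $\lambda_l=t^{p_l}$ and $\mu_l=t^{q_l}$.

We have defined a $K$-point of $\bT/\fS$. Each $\ord_{E_l}$ is nonnegative on the $\chi_{j,k}$. By Lemma~\ref{theta}(2) and Proposition~\ref{val}(1), it is then nonnegative on every monomial in $u,x,y$ that occurs in $\chi_{j,k}$. So the vector of valuations lies in $\cC$, and $O$ is admissible. Fractional ideals of $O$ are invertible, so Proposition~\ref{criterion} provides an arc.

Conditions (a) for $i=r,N$ and (b) for $l=0$ define $\cO_{\Y'}(nD')$. The other conditions are those imposed by the exceptional divisors of $f$. Imposing these conditions commutes with completion, so \eqref{push} equals $R_n(O)\otimes_{R_0(O)}A$. Hence $\X$ is the completed pullback of $\bU$.

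\smallskip
\emph{Proof of (2).} Given an arc, put $\X'=\Proj R(O)$. Definition~\ref{def}(1) holds for the completion of $(\Y',D')$, by Lemma~\ref{basis} and \S\ref{target}. Consider the valuations $w_0,\dots,w_\ell$ and those of the prime divisors of the three charts in (a). Extend each of them monomially to $K(x,y)[T]$, giving $T$ the value $1$ for the divisor $y=0$ and the value $0$ otherwise. Then $R(O)$ is the subring of $K(x,y)[T]$ on which they are all nonnegative. So it is a Krull domain, and $\X'$ is normal.

The valuation of a height one prime of a Krull domain belongs to every defining family \cite[Theorem~12.3]{Mat}. So every prime divisor of $\X'$ is among those just listed. The form $\Omega$ has a simple pole along the strict transform $D$ of $D'$, and has order $0$ along the others. Hence $K_{\X'}+D\sim0$. For sufficiently divisible $n$, the section $T^n$ of the ample line bundle $\cO(n)$ has divisor $nD$. This proves Definition~\ref{def}(2), since these properties pass to the completion by excellence.

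It remains to show that $\X'$ is canonical. Let $E$ be a divisor over $\Y'$ with $\ord_E\Omega<0$. By \eqref{lc}, $\ord_E$ is trivial on $K$ and is monomial in the coordinates at the end of each block. It is nonnegative on each $\zeta_i\in R_0(O)$, and the block polynomials have nonzero constant terms. So it vanishes on each block polynomial evaluated at its $\zeta_i$. Hence $\ord_Ex_N=\ord_Ex$, and this number is $0$ because $x$ and $x_N^{-1}$ are both regular. Therefore $E=D$. So $(\X',D)$ is canonical, and so is $\X'$.

\smallskip
\emph{Proof of (3).} By \S\ref{target}, the pullback of $\mathfrak a_n$ is $\cO_{\Y'}(-nD')\simeq\cO_{\Y'}(nK_{\Y'})$. So the canonical algebra of $\Y$ is finitely generated, and its $\Proj$ is the completed pullback of $\bX^+$.\qed

\subsection{Complex neighborhoods}
The next proposition applies to all extremal neighborhoods of types $k1A$ and $k2A$, by \cite[Theorem~1.7]{KM92} and the definition of these types.

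\begin{proposition}\label{complex}
Let $f\colon\X\to(Q\in\Y)$ be a projective bimeromorphic morphism of normal complex $3$-folds, with $\X$ canonical and $-K_\X$ $f$-ample. Suppose that $D_\Y\in|-K_\Y|$ is smooth or Du Val of type $A$ at $Q$, and that its strict transform lies in $|-K_\X|$. Then for a suitable function $t$, the completion of $f$ is a semistable neighborhood over $\C[[t]]$.
\end{proposition}
\begin{proof}
We follow the argument in \cite[\S2]{MP}. By Kawamata--Viehweg vanishing $\Y$ has rational singularities, so it is Cohen--Macaulay. In particular $\omega_{D_\Y}=\omega_\Y(D_\Y)|_{D_\Y}$. Take $t$ general in the maximal ideal $\mathfrak m$ if $D_\Y$ is singular, and general in $I_{D_\Y}+\mathfrak m^2$ otherwise. Then $Y=(t=0)$ has an isolated singularity, so it is normal, and $D_\Y\cap Y$ is a nodal curve. By inversion of adjunction \cite{Kk}, $(\Y,D_\Y+Y)$ is log canonical, and hence so is $(Y,D_\Y\cap Y)$. A log canonical surface germ with two boundary branches is a cyclic quotient of $\C^2$ with its coordinate axes; see \cite[Theorem~4.15]{KM98}.
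\end{proof}

\begin{remark}
In this case Theorem~\ref{main}(1) also holds for analytic germs. The only step that produces formal series is Proposition~\ref{normalform}. It solves an analytic system in which some unknowns, the coefficients of the $Z_i$, must depend on the single variable $t$. Formal solutions of such systems can be approximated by convergent ones \cite[Theorem~5.1]{DL}.
\end{remark}

\section{Lifting to characteristic zero}

\begin{proof}[Proof of Corollary~\ref{witt}]
Take the arc constructed in the proof of Theorem~\ref{main}(1), and let $\omega\in\cC$ be its vector of valuations. Each $\lambda_l$ and $\mu_l$ is a power of $t$, and we lift it to the same power in $\Lambda=W(\Bbbk)[[t]]$. Each nonzero coefficient of a block polynomial is a power of $t$ times a unit. We lift it by lifting the unit, and we lift zero coefficients to zero.

Let $v$ be a discrete valuation that is nonnegative on $\Lambda$. The Newton polygons of the lifted polynomials with respect to $v$ are the original ones scaled vertically by $v(t)$. So $\omega(v)=v(t)\,\omega$ up to the action of $\fS$. As $\Lambda$ is normal, it follows that $\Lambda$ is admissible. By \eqref{vJ} for $\Bbbk[[t]]$, the number $h=h_{j,n}(\omega)$ is an integer. By \eqref{vJ} for $\Lambda$, we have $v(t^hJ_{j,n})=0$ for every $v$. Hence $J_{j,n}=t^{-h}\Lambda$.

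Proposition~\ref{criterion} now gives a morphism $\Spec\Lambda\to M/\fS$. Its reduction modulo $p$ agrees with the given arc at the generic point, so the two are equal. The completed pullbacks of $\pi$ and $\pi^+$ are the required lifts.
\end{proof}

\end{document}
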